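\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cC}{\mathscr C}
\newcommand{\cN}{\mathscr N}
\newcommand{\cX}{\mathcal X}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[The cone conjecture for K3 surfaces in characteristic $p$]
{A short proof of the cone conjecture for K3 surfaces in positive
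characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lieblich and Maulik proved the cone conjecture for K3 surfaces in odd
characteristic, along with finiteness statements for automorphisms and nodal
classes. We reprove their theorem without the crystalline Torelli theorem,
the theory of heights, or any case of the Tate conjecture. These are replaced
by a computation with differential forms and a dimension count in a Hilbert
scheme. The proof also works in characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

The nef cone of a complex projective K3 surface $X$ is rational polyhedral up
to automorphisms. Sterk \cite{sterk}, using ideas of Looijenga, deduced this
from the Torelli theorem and reduction theory. Lieblich and Maulik
\cite[Theorem 6.1]{LM} established the same result over algebraically closed
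fields of odd characteristic. This note gives a simpler proof of their
theorem, valid in every characteristic $p>0$ (Theorem \ref{T:main}). The
difficulty is to produce enough automorphisms: the image of $\Aut(X)$ must be
shown to have finite index in the group $\Gamma$ of isometries of $\Pic(X)$
that preserve the nef cone.

There are two cases, according to whether the Chern class map
$$c:\Pic(X)\otimes k\to\HH^1(X,\Omega^1_X)$$
is injective. If it is, then $X$ lifts to characteristic $0$ with its Picard
group, and the complex Torelli theorem supplies the automorphisms. This is the
lifting argument of \cite{LM}, of which we give a shortened version. If $c$ is
not injective, then some linear relation among Chern classes gives rise to a
nonzero $2$-form on $X$. In a family along which the same relation holds, this
form extends to the total space and forces the Kodaira--Spencer map to vanish.
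Now every element of $\Gamma$ that is congruent to the identity modulo $p$
fixes the relation. Twisting an embedding of $X$ by all such elements thus
gives a bounded collection of embedded surfaces with no moduli. They fall into
finitely many projective equivalence classes, and the equivalences between
them are the automorphisms we need.

The second argument is the new part of the proof. In \cite{LM}, surfaces of
infinite height require Ogus's crystalline Torelli theorem
\cite{ogus-torelli}. They also require either the Tate conjecture, or Artin's
theorem on elliptic supersingular surfaces \cite{artin} together with the
dimension of the supersingular locus. None of this is needed here. We do keep
the classical inputs of \cite{LM}, notably the absence of vector fields, the
complex Torelli theorem and reduction theory. The reliance on the crystalline
Torelli theorem is what left out supersingular surfaces in characteristic $2$.
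That case is still recorded as open by Brandhorst, Martin and Schnieders
\cite{BMS}, and we know of no earlier proof of it.

Several of the ideas have precedents. Proposition \ref{P:form} adapts
computations with the Cartier operator due to Ogus
\cite[\S1]{ogus-crystals} and to van der Geer and Katsura
\cite[\S\S10--11]{GK}. It was Ogus who saw that relations among Chern classes
serve as periods, and Proposition \ref{P:rigid} is an elementary substitute
for his local Torelli theorem \cite{ogus-crystals}. Over $\CC$, finiteness of
polarizations up to automorphisms has been derived from boundedness and
period maps by Szendr\H{o}i \cite{szendroi}, Huybrechts \cite{huy-finite} and
Serebrennikov \cite{serebrennikov}. Section \ref{S:dependent} is in the same
spirit.

The note is arranged as follows. Section \ref{S:chern} constructs the $2$-form
and proves the rigidity statement. Sections \ref{S:dependent} and
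\ref{S:independent} prove finiteness of the index in the two cases. Section
\ref{S:main} deduces the main theorem by Sterk's method.

\section{Some results on relations among Chern classes}\label{S:chern}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a K3 surface
$X$ over $k$. Let $N$ be the lattice $\Pic(X)$, written additively. Let
$\Gamma\subset O(N)$ be the stabilizer of the nef cone, and let
$A\subset\Gamma$ be the image of $\Aut(X)$. Elements of $\Gamma$ carry ample
classes to ample classes.

By the theorem of Rudakov and Shafarevich \cite{RS} (see also
\cite[Theorem 9.5.1]{huy-book}) we have $\HH^0(X,T_X)=0$. Since
$T_X\cong\Omega^1_X$, it follows that $\HH^0(X,\Omega^1_X)=0$ and
$\HH^2(X,T_X)=0$. It also follows that the automorphism scheme of $X$ is
\'etale. Hence the group $\Aut(X,L)$ of automorphisms fixing a very ample
class $L$, being of finite type, is finite.

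For a smooth $k$-variety $Y$, let $Z^1_Y$ be the sheaf of closed $1$-forms.
The map $\dlog:\cO_Y^\times\to Z^1_Y\subset\Omega^1_Y$ induces $k$-linear maps
$$\Pic(Y)\otimes_\Z k\to\HH^1(Y,Z^1_Y)\to\HH^1(Y,\Omega^1_Y).$$
We write $c$ for the composite, and call an element of its kernel a
\emph{relation}. Suppose that $x=\sum a_iL_i$ is a relation, and let
$f_{i,\alpha\beta}$ be transition functions for $L_i$ on an open cover
$\{U_\alpha\}$. Then there are $1$-forms $\eta_\alpha$ on $U_\alpha$ with
\begin{equation}\label{E:relation}
\sum_i a_i\,\dlog f_{i,\alpha\beta}=\eta_\alpha-\eta_\beta .
\end{equation}
The left side is closed, so the forms $d\eta_\alpha$ glue to a global $2$-form
on $Y$. The class of the left side in $\HH^1(Y,Z^1_Y)$ depends only on $x$, so
other choices change the $\eta_\alpha$ by closed forms and a global $1$-form.
When $Y$ is a K3 surface there are no nonzero global $1$-forms. The $2$-form
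then depends only on the element $x\in\Pic(Y)\otimes k$, and not on how it is
written as a sum. We denote it by $\omega_x$.

\begin{prop}\label{P:form}
If $c:N\otimes k\to\HH^1(X,\Omega^1_X)$ is not injective, then there is a
relation $x$ with $\omega_x\neq0$.
\end{prop}
\begin{proof}
We use the Cartier operator $C:Z^1_X\to\Omega^1_X$. It is additive and
satisfies $C(a^p\eta)=aC(\eta)$, and a closed form $\eta$ is locally of the
form $\dlog u$ if and only if $C\eta=\eta$ \cite[\S7.1]{katz}.

Fix a basis $L_1,\ldots,L_\rho$ of $N$. Choose a nonzero relation
$x=\sum a_iL_i$ with as few nonzero coefficients as possible, scaled so that
one of them is $1$. Suppose that $\omega_x=0$. Then the $\eta_\alpha$ are
closed, and applying $C$ to \eqref{E:relation} gives
\begin{equation}\label{E:cartier}
\sum_i a_i^{1/p}\,\dlog f_{i,\alpha\beta}=C\eta_\alpha-C\eta_\beta .
\end{equation}
Thus $\sum(a_i-a_i^{1/p})L_i$ is a relation with fewer terms than $x$, so it
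is zero. Hence every $a_i$ lies in $\F_p$. Lifting the $a_i$ to integers, we
find that $x$ is the image of some $L\in N$, and that the left sides of
\eqref{E:relation} and \eqref{E:cartier} both equal $\dlog f_{\alpha\beta}$
for transition functions $f_{\alpha\beta}$ of $L$.

The forms $C\eta_\alpha-\eta_\alpha$ now glue to a global $1$-form, which must
vanish. After refining the cover we can therefore write
$\eta_\alpha=\dlog u_\alpha$. The transition functions
$f_{\alpha\beta}u_\beta/u_\alpha$ of $L$ have zero differential, so they are
$p$th powers, and their $p$th roots again form a cocycle. Thus $L\in pN$ and
$x=0$, a contradiction.
\end{proof}

The next result says that a surface cannot move while keeping such a relation.

\begin{prop}\label{P:rigid}
Let $\pi:\cX\to B$ be a flat projective morphism to an integral $k$-variety,
and let $\xi\in\Pic(\cX)\otimes k$. Suppose that for every $b$ in a dense
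subset $\Sigma\subset B(k)$, the fiber $\cX_b$ is a K3 surface on which $\xi$
restricts to a relation $\xi_b$ with $\omega_{\xi_b}\neq0$. Then the
Kodaira--Spencer map $T_bB\to\HH^1(\cX_b,T_{\cX_b})$ is zero for some
$b\in\Sigma$.
\end{prop}
\begin{proof}
After shrinking $B$, we may assume that $B$ is smooth and affine, that $\pi$
is smooth, that $R^1\pi_*\cO_\cX=0$, and that $R^1\pi_*\Omega^1_{\cX/B}$ is
locally free and commutes with base change. Consider the exact sequence
$$\HH^1(\cX,\pi^*\Omega^1_B)\to\HH^1(\cX,\Omega^1_\cX)\to
\HH^1(\cX,\Omega^1_{\cX/B}).$$
The left term vanishes by the projection formula. The image of $c(\xi)$ in the
right term is a section of $R^1\pi_*\Omega^1_{\cX/B}$ that vanishes on
$\Sigma$, so it is zero. Hence $\xi$ is a relation on the total space $\cX$,
and \eqref{E:relation} produces a $2$-form $\omega$ on $\cX$. Restricting
\eqref{E:relation} to the fiber over $b\in\Sigma$ shows that $\omega$ pulls
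back to $\omega_{\xi_b}$.

A nonzero $2$-form on a K3 surface vanishes nowhere, so the composite
$$T_{\cX_b}\to T_\cX|_{\cX_b}\xrightarrow{\ \omega\ }
\Omega^1_\cX|_{\cX_b}\to\Omega^1_{\cX_b}$$
is an isomorphism. This splits the sequence
$$0\to T_{\cX_b}\to T_\cX|_{\cX_b}\to T_bB\otimes\cO_{\cX_b}\to0,$$
whose connecting map is the Kodaira--Spencer map.
\end{proof}

\section{K3s with dependent Chern classes}\label{S:dependent}

In this section we treat the surfaces that have a nonzero relation.

\begin{prop}\label{P:dependent}
If $c:N\otimes k\to\HH^1(X,\Omega^1_X)$ is not injective, then $A$ has finite
index in $\Gamma$.
\end{prop}

We need two standard facts about linear systems on $X$, both valid in every
characteristic. First, if $H$ is ample, then $mH$ is very ample for all $m$
above a bound that depends only on $H^2$. This is Matsusaka's theorem for
surfaces \cite{MM}; see \cite{DF} for an effective form. Second, a very ample
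$L$ has $h^0(L)=2+L^2/2$ \cite[Chapter 2]{huy-book}.

\begin{proof}
Choose ample classes $H_1,\ldots,H_r$ that generate $N$, and put $L_i=mH_i$
with $m$ large and prime to $p$. Then $\gamma L_i$ is very ample for every $i$
and every $\gamma\in\Gamma$, and the $L_i$ span both $N\otimes\Q$ and
$N\otimes k$. By Proposition \ref{P:form} there is a relation $x=\sum a_iL_i$
with $\omega_x\neq0$. Set
$$n_i=1+L_i^2/2,\qquad P=\prod_{i=1}^r\PP^{n_i},\qquad
G=\prod_{i=1}^r\PGL_{n_i+1}.$$

Let $\Gamma_p\subset\Gamma$ be the subgroup of finite index that acts
trivially on $N/pN$, and hence on $N\otimes k$. For $\gamma\in\Gamma_p$, the
complete linear systems $|\gamma L_i|$ define an embedding of $X$ in $P$,
unique up to the action of $G$. Its Hilbert polynomial with respect to
$\cO_P(1,\ldots,1)$ does not depend on $\gamma$, because $\gamma$ is an
isometry. We thus obtain $G$-orbits $O_\gamma$ in a single Hilbert scheme
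$\Hilb$ of finite type over $k$. The stabilizer in $G(k)$ of a point of
$O_\gamma$ injects into the finite group $\Aut(X,\gamma L_1)$, since $X$ spans
each factor of $P$. Hence $\dim O_\gamma=\dim G$.

If $O_\gamma=O_\delta$, then some $f\in\Aut(X)$ satisfies
$f^*\delta L_i=\gamma L_i$ for all $i$, and so $A\gamma=A\delta$. It is
therefore enough to show that there are only finitely many distinct orbits
$O_\gamma$.

Let $B$ be an irreducible component of the closure of
$\bigcup_{\gamma\in\Gamma_p}O_\gamma$, with its reduced structure. The points
of $B$ that lie in some $O_\gamma$ are dense in $B$. On the universal family
over $B$ consider $\xi=\sum a_i\,\cO_{\PP^{n_i}}(1)$. At a point of
$O_\gamma$, the fiber is $X$ and $\xi$ restricts to
$$\sum a_i\,\gamma L_i=\gamma x=x.$$
By Proposition \ref{P:rigid}, the Kodaira--Spencer map vanishes at some point
$b\in B\cap O_\gamma$, for some $\gamma\in\Gamma_p$.

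Let $\cN$ be the normal bundle of the corresponding embedding $X\subset P$.
The Kodaira--Spencer map is the restriction to
$T_bB\subset T_b\Hilb=\HH^0(X,\cN)$ of the second arrow in the exact sequence
$$\HH^0(X,T_P|_X)\to\HH^0(X,\cN)\to\HH^1(X,T_X).$$
Thus $\dim B\leq h^0(T_P|_X)$. Since $\HH^1(X,\cO_X)=0$, the Euler sequence
$$0\to\cO_X^{\oplus r}\to\bigoplus_i(\gamma L_i)^{\oplus(n_i+1)}\to
T_P|_X\to0$$
gives $h^0(T_P|_X)=\sum_i\bigl((n_i+1)^2-1\bigr)=\dim G$.

So each of the finitely many components $B$ has dimension at most $\dim G$.
Each $O_\gamma$ is irreducible and locally closed of dimension $\dim G$, so it
is open and dense in one of them. Distinct orbits are disjoint, so there are
only finitely many.
\end{proof}

\section{K3s with independent Chern classes}\label{S:independent}

In this section we assume that $c:N\otimes k\to\HH^1(X,\Omega^1_X)$ is
injective. We lift and specialize as in \cite[\S\S2 and 4]{LM}, which builds
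on \cite{deligne}. Because we realize one isometry at a time, there is no need
to compare the Picard groups, nef cones or automorphism groups of the two
fibers.

\begin{prop}\label{P:independent}
Every $\gamma\in\Gamma$ that acts trivially on the finite group $N^\vee/N$
lies in $A$. In particular, $A$ has finite index in $\Gamma$.
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{L:lift}
There is a smooth projective family of K3 surfaces $\cX$ over the Witt ring
$W(k)$ with special fiber $X$, together with a homomorphism $N\to\Pic(\cX)$,
$L\mapsto\widetilde L$, such that $\widetilde L|_X=L$.
\end{lem}
\begin{proof}
Let $L_1,\ldots,L_\rho$ be a basis of $N$, and suppose that $X$ and the $L_i$
have been lifted to $W_n(k)$. Since $\HH^2(X,T_X)=0$, the surface lifts
further to $W_{n+1}(k)$, and these lifts form a torsor under $\HH^1(X,T_X)$.
Changing the lift by $v\in\HH^1(X,T_X)$ changes the obstruction to extending
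$L_i$ by $v\cup c(L_i)\in\HH^2(X,\cO_X)$, up to sign
\cite[IV.3.1.8]{illusie}. The cup product pairing is perfect by Serre duality,
and the $c(L_i)$ are linearly independent. So some $v$ kills all $\rho$
obstructions at once.

By induction we get a formal lift of $X$ and the $L_i$. It carries a lift of
an ample class, so it is algebraizable, along with the $L_i$, by
Grothendieck's existence theorem. Since $\HH^1(X,\cO_X)=0$, the relative
canonical bundle is trivial and the generic fiber is a K3 surface.
\end{proof}

\begin{lem}\label{L:torelli}
Let $Y$ be a K3 surface over an algebraically closed field of characteristic
$0$, and let $M\subset\Pic(Y)$ be a nondegenerate sublattice. Suppose that
$\gamma\in O(M)$ acts trivially on $M^\vee/M$ and carries some ample class to
an ample class. Then $\gamma=f^*|_M$ for some $f\in\Aut(Y)$.
\end{lem}
\begin{proof}
The data are defined over a countable algebraically closed subfield, which
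embeds in $\CC$. The automorphism scheme is \'etale, so $\Aut(Y)$ is unchanged
by extensions of algebraically closed fields. We may therefore work over
$\CC$.

Extend $\gamma$ to an isometry of $\HH^2(Y,\Q)$ by the identity on $M^\perp$.
If $q$ denotes orthogonal projection to $M\otimes\Q$, the extension is
$v\mapsto v+(\gamma-1)q(v)$. It preserves $\HH^2(Y,\Z)$, because $q$ maps this
lattice into $M^\vee$. It is the identity on
$\HH^{2,0}\subset M^\perp\otimes\CC$. The lemma now follows from the Torelli
theorem (\cite{PSS}, \cite[Theorem 7.5.3]{huy-book}): a Hodge isometry of
$\HH^2(Y,\Z)$ that carries some ample class to an ample class is induced by an
automorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:independent}]
Take $\cX$ as in Lemma \ref{L:lift}, so that $N$ embeds isometrically in the
Picard group of the geometric generic fiber. Let $H\in N$ be ample. Then
$\gamma H$ is ample too, so $\widetilde H$ and $\widetilde{\gamma H}$ are
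relatively ample. By Lemma \ref{L:torelli}, there are a finite extension $K$
of the fraction field of $W(k)$ and an automorphism $f$ of $\cX_K$ such that
$f^*\widetilde L\cong\widetilde{\gamma L}$ on $\cX_K$ for all $L\in N$. Let
$R$ be the valuation ring of $K$; its residue field is $k$.

Matsusaka and Mumford \cite[Theorem 2]{MM} show that a polarized isomorphism
between the generic fibers of two smooth polarized families of projective
varieties over $R$ extends to an isomorphism over $R$, provided that one of
the special fibers is not birationally ruled. The surface $X$ is not
birationally ruled, as it has a nonzero $2$-form. So $f$ extends to an
automorphism of $\cX_R$. The restriction map $\Pic(\cX_R)\to\Pic(\cX_K)$ is
injective, because $\cX_R$ is regular and its special fiber is a principal
prime divisor. Hence $f^*\widetilde L\cong\widetilde{\gamma L}$ on $\cX_R$,
and $f|_X$ induces $\gamma$.
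\end{proof}

\section{The main theorem}\label{S:main}

As before, $X$ is a K3 surface over an algebraically closed field of any
characteristic $p>0$, and $\Gamma$ is the group of isometries of $N=\Pic(X)$
that preserve $\Nef(X)$. A \emph{nodal class} is the class of a smooth
rational curve. As in \cite{sterk} and \cite[\S5]{LM}, a fundamental domain in
the nef cone is required to tile $\Nef(X)_+$, the convex hull of the rational
points of $\Nef(X)$. That is, its translates under $A$ have disjoint interiors
and their union is $\Nef(X)_+$.

\begin{thm}\label{T:main}
The following hold.
\begin{enumerate}
\item The homomorphism $\Aut(X)\to\Gamma$ has finite kernel, and its image has
finite index.
\item $\Aut(X)$ is a finitely generated group.
\item There is a rational polyhedral fundamental domain for $\Aut(X)$ in the
nef cone.
\item The nodal classes fall into finitely many orbits under $\Aut(X)$.
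\end{enumerate}
\end{thm}

The passage from (1) to the other statements is due to Sterk \cite{sterk}, and
we include it for completeness. Let $\cC\subset N\otimes\R$ be the positive
cone, let $\cC_+$ be the convex hull of the rational points of its closure,
and let $O^+\subset O(N)$ be the stabilizer of $\cC$. Let $W\subset O^+$ be
the normal subgroup generated by the reflections $s_C(y)=y+(y\cdot C)C$ in
classes $C\in N$ with $C^2=-2$. We use two classical facts, neither of which
involves the characteristic.

\begin{itemize}
\item[(a)] A class in $\overline{\cC}$ is nef if and only if it is nonnegative
on all nodal classes. The ample cone is one of the chambers cut out of $\cC$
by the hyperplanes $C^\perp$ with $C^2=-2$, and $W$ permutes these chambers
simply transitively \cite[Chapter 8, \S\S1--2]{huy-book}. In particular,
$O^+=W\rtimes\Gamma$.

\item[(b)] Let $\Delta\subset O^+$ have finite index. Then $\Delta$ is
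finitely generated \cite{BHC}. If $h\in\cC\cap N$ has trivial stabilizer in
$\Delta$, then
$$D=\{y\in\cC_+ : y\cdot h\leq y\cdot\delta h
\text{ for all }\delta\in\Delta\}$$
is a rational polyhedral cone and a fundamental domain for $\Delta$ on
$\cC_+$. This holds for every lattice of signature $(1,\rho-1)$; see
\cite[Chapter II]{AMRT} and \cite[Application 4.14]{looijenga}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}]
(1) The kernel lies in the finite group $\Aut(X,L)$ for any very ample $L$.
The image $A$ has finite index by Propositions \ref{P:dependent} and
\ref{P:independent}.

(2) By (1) and (a), the group $\Delta=W\rtimes A$ has finite index in $O^+$,
so it is finitely generated. The same then holds for its quotient $A$, and for
$\Aut(X)$, which is an extension of $A$ by a finite group.

(3) Since $\Delta$ acts properly discontinuously on $\cC$, there is an ample
class $h\in N$ with trivial stabilizer. Let $D$ be as in (b). Taking
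$\delta=s_C$ shows that every nodal class $C$ is nonnegative on $D$. As $D$ is
rational polyhedral, it follows that $D\subset\Nef(X)_+$. It remains to show
that every $y\in\Nef(X)_+$ lies in a translate of $D$ under $A$.

We have $y\in\delta D$ exactly when $\delta\in\Delta$ minimizes
$y\cdot\delta h$. Among such $\delta$, choose one for which the positive
integer $h\cdot\delta h$ is least. If $\delta h\cdot C<0$ for a nodal class
$C$, then
$$y\cdot s_C\delta h\leq y\cdot\delta h\qquad\text{and}\qquad
h\cdot s_C\delta h<h\cdot\delta h,$$
contrary to this choice. So $\delta h$ is nef, and $\delta$ preserves the
ample chamber. Hence $\delta\in\Delta\cap\Gamma=A$.

(4) If $C$ is nodal, then $y=2h+(h\cdot C)C$ is nef, with $y^2>0$ and
$y\cdot C=0$. After moving $y$ and $C$ by an element of $A$, we may assume
that $y\in D$. Then $C^\perp\cap D$ is a face of $D$ that contains a vector of
positive square. There are finitely many such faces. The orthogonal complement
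of each is negative definite, so it contains only finitely many classes of
square $-2$.
\end{proof}

We also recover the consequence for linear systems noted in \cite{LM}, again
by the argument of \cite{sterk}.

\begin{cor}
For each $g\geq0$, the classes of integral curves on $X$ of arithmetic genus
$g$ fall into finitely many orbits under $\Aut(X)$.
\end{cor}
\begin{proof}
For $g=0$ this is (4). Otherwise the class $C$ is nef, and we may assume that
it lies in $D$. Let $v_1,\ldots,v_s$ be nonzero generators of the monoid
$D\cap N$, and write $C=\sum m_jv_j$ with integers $m_j\geq0$. If $g\geq2$,
then $C\cdot v_j\geq1$ by the Hodge index theorem, so
$\sum m_j\leq C^2=2g-2$. If $g=1$, then $C$ is isotropic, so it spans one of
the finitely many extremal rays of $D$. Let $C'$ be another integral curve
with class on that ray. Since $h^0(C)\geq2$, some member of $|C|$ meets $C'$,
and it must contain $C'$ because $C\cdot C'=0$. Thus $C-C'$ is effective, and
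by symmetry the two classes are equal.
\end{proof}

\begin{remark}
The map $c$ is injective when $X$ has finite height
\cite[Proposition 10.3]{GK}. It is not injective when $X$ has Picard number
$22$, since $h^1(\Omega^1_X)=20$. Given the Tate conjecture, our two cases are
therefore the finite height and supersingular cases of \cite{LM}. Dividing
according to $c$ makes it unnecessary to know any of this.
\end{remark}

\begin{remark}
Proposition \ref{P:dependent} does not say which elements of $\Gamma$ come
from automorphisms, as the crystalline Torelli theorem does. Only the
finiteness of the index enters Theorem \ref{T:main}, and this is why a
first-order computation is enough.
\end{remark}

\end{document}
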